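\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\lcm{\operatorname{lcm}}
\def\Q{\mathbb Q}
\def\Qbar{\overline{\mathbb Q}}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\B{\mathcal B}

\begin{document}

\title[Denominators of differentially algebraic series]{Optimal bounds for the denominators of differentially algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B37; Secondary 05C05 11N32 12H05}
\keywords{Differentially algebraic power series, non-linear recurrences, Mahler's denominator conjecture, rooted trees}

\begin{abstract}
The coefficients $f_n$ of a differentially algebraic series in $\Qbar[[x]]$ obey a non-linear recurrence with a leading polynomial $M$. Krattenthaler and Rivoal showed that their denominators are at most $e^{O(n\log n)}$ if $M$ splits over $\Q$. We bound the denominators for arbitrary $M$. For every split $M$ we determine the best constant in front of $n\log n$; for a single root with denominator $a$ it is asymptotic to $\log a$, where $2a$ was known. For every non-split $M$ we show that the P\'olya--Popken bound $e^{O(n\log^2n)}$ is attained. In particular Mahler's denominator conjecture is false: the $n$-th coefficient of $\exp\big(\sum_{m\ge1}x^m/(m^2+1)\big)$ has denominator $e^{(1/2+o(1))n\log^2n}$ for almost all $n$.
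\end{abstract}

\maketitle

\section{Introduction}

A series $f=\sum_{n\ge0}f_nx^n\in\Qbar[[x]]$ is {\em differentially algebraic} (DA) if some non-zero polynomial vanishes at $(x,f,f',\dots,f^{(k)})$. Let $d_n$ be the least positive integer for which $d_nf_n$ is an algebraic integer, and let $D_n=\lcm(d_0,\dots,d_n)$. By work of P\'olya~\cite{polya} and Popken~\cite{popken}, presented in \cite[Chapter~8]{mahler}, every DA series satisfies
\begin{equation}\label{eq:PP}
\log d_n=O(n\log^2n).
\end{equation}
Popken deduced that $|f_n|\ge e^{-O(n\log^2n)}$ whenever $f_n\ne0$. Mahler \cite[p.~212]{mahler} suggested that $\log^2n$ could be lowered here to something like $\log n\log\log n$. This would follow from the same improvement of \eqref{eq:PP}, which Krattenthaler and Rivoal~\cite{KR} call {\em Mahler's denominator conjecture}.

The starting point is a recurrence due to Mahler (\cite[p.~194]{mahler}, see also \cite[Eq.~(1.4)]{KR}). If $f$ is DA, its coefficients lie in a number field, and there are a monic polynomial $M=\prod_{i=1}^s(X-\alpha_i)\in\Qbar[X]$ and positive integers $C,k_0,\tau,N$ such that, for $n>N$, we have $M(n)\ne0$ and
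\begin{equation}\label{eq:rec}
C\,M(n)f_n=\sum_{k=1}^{k_0}\ \sum_{\substack{0\le j_1,\dots,j_k<n\\ |j_1+\dots+j_k-n|\le\tau}}P_k(n,j_1,\dots,j_k)f_{j_1}\cdots f_{j_k},
\end{equation}
where the $P_k(n,j_1,\dots,j_k)$ are algebraic integers. We say that a series, DA or not, is {\em of type $M$} if it satisfies such a recurrence. As in \cite{KR}, nothing more is assumed of the $P_k$.

Suppose that $M$ splits over $\Q$, and let $a_i$ be the denominator of $\alpha_i$. The main theorem of \cite{KR} states that $d_n$ divides $\delta^{n+1}(\nu n+\nu)!^{2s}$ for some integers $\delta,\nu\ge1$. Since $\nu$ can absorb the exponent, the strength of such a result is measured by the constant in front of $n\log n$. The explicit version \cite[Theorem~2]{KR} gives
\begin{equation}\label{eq:KR}
\log D_n\le 2(a_1+\dots+a_s)\,n\log n+O(n).
\end{equation}
Earlier, Sibuya and Sperber \cite[p.~400]{SS1} had obtained $|f_n|\ge e^{-O(n\log n)}$ for $f_n\neq0$ under a similar hypothesis. For non-split $M$ we know of no improvement of \eqref{eq:PP}, and of no proof that it is sharp. Computations in \cite[\S3.9]{KR} cast doubt on the conjecture.

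\medskip

We need some notation. Let $K$ be a number field containing all $f_n$. We identify a finite place $v$ of $K$ with the valuation extending $v_p$, where $p=p_v$ is the prime below $v$. Put $v^+=\max(v,0)$, $w_v=[K_v:\Q_p]\log p/[K:\Q]$, and
$$
\eta_n=\sum_vw_v\max\big(0,-v(f_n)\big),\qquad H_n=\sum_vw_v\max\big(0,-v(f_0),\dots,-v(f_n)\big).
$$
These sums do not depend on $K$, and $H_n\le\log D_n\le[K:\Q]H_n$. For $f\in\Q[[x]]$ we have $\eta_n=\log d_n$ and $H_n=\log D_n$. Writing $d(\alpha)$ for the degree of $\alpha$ over $\Q$, we set
$$
\rho(M)=\sum_{i=1}^s\Big(1-\frac1{d(\alpha_i)}\Big).
$$
Thus $\rho(M)=0$ exactly when $M$ splits over $\Q$. In that case let $a=\lcm(a_1,\dots,a_s)$. For $u\in(\mathbb Z/a\mathbb Z)^\times$ and $t\ge1$, let $\mu_u(t)$ be the number of indices $i$ with $tu/a+\alpha_i\in\mathbb Z$, and define
\begin{gather}
W_u(1)=\mu_u(1),\qquad W_u(t)=\mu_u(t)+\max_{0<t'<t}\big(W_u(t')+W_u(t-t')\big)\quad(t\ge2),\label{eq:W}\\
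\lambda_u=a\,\sup_{t\ge1}\frac{W_u(t)}t,\qquad \kappa(M)=\frac1{\varphi(a)}\sum_u\lambda_u.\notag
\end{gather}
Since $W_u$ is superadditive and $W_u(t)\le s(2t-1)$, the supremum is finite and is a limit.

\begin{theo}\label{th:upper}
Let $f\in K[[x]]$ be of type $M$.

{\em(1)} We have $H_n\le\frac12\rho(M)\,n\log^2n+O(n\log n)$.

{\em(2)} If $M$ splits over $\Q$, then $D_n$ divides $\delta^{n+1}\prod_{i=1}^s\big((a_i+1)n\big)!$ for some integer $\delta\ge1$ and all $n$, and
$$
\log D_n\le\kappa(M)\,n\log n+O(n).
$$
Moreover $\kappa(M)\le\kappa_{a_1}+\dots+\kappa_{a_s}$, with equality if all roots are congruent modulo $\mathbb Z$, where
$$
\kappa_a=\frac1{\varphi(a)}\sum_{\substack{1\le r\le a\\ \gcd(r,a)=1}}\Big(\fl{\frac ar}+1\Big).
$$
\end{theo}

We have $\kappa_a\le a+1$, and $\kappa_a\sim\log a$ as $a\to\infty$. So part (2) improves \eqref{eq:KR} as soon as one root is not an integer.

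Sibuya and Sperber \cite{SS2} proved that $-v(f_n)=O(n)$ at each finite place, and \cite[Corollary~1]{KR} makes this explicit for split $M$. Our proof does so for all $M$.

\begin{coro}\label{cor:v}
Let $f$ satisfy \eqref{eq:rec}. Let $c$ be an integer exceeding $N$, $\tau$ and all $|\alpha_i|$, and let $D=D_c$. Let $L_i$ be the sum of the absolute values of the coefficients of the minimal polynomial of $\alpha_i-c$ over $\mathbb Z$. Then, for all $n\ge1$ and all $v$,
$$
-v(f_n)\le n\bigg(v(CD^{k_0})+\frac s{p-1}+\sum_{i=1}^s\frac{L_i^{1/d(\alpha_i)}}{p^{1/d(\alpha_i)}-1}\bigg).
$$
\end{coro}

The other two theorems concern optimality. Call a polynomial {\em simple} if it is a positive power either of $X-\alpha$ with $\alpha\in\Qbar\setminus\Q$, or of a monic irreducible quadratic in $\Q[X]$.

\begin{theo}\label{th:mahler}
Let $A$ be simple, with $A(m)>0$ for all integers $m\ge1$. Then $f=\exp\big(\sum_{m\ge1}x^m/A(m)\big)$ is DA and of type $XA(X)$, and
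$$
H_n=\tfrac12\rho(A)\,n\log^2n+O(n\log n),\qquad\sum_{n\le R}(H_n-\eta_n)=O(R^2\log R\log\log R).
$$
Hence $\eta_n\sim\frac12\rho(A)\,n\log^2n$ as $n\to\infty$ in a set of density one.
\end{theo}

For $A=X^2+1$ this is the series $1+\frac12x+\frac{13}{40}x^2+\frac{53}{240}x^3+\cdots$, and $\log d_n\sim\frac12n\log^2n$ for almost all $n$. Therefore {\em Mahler's denominator conjecture is false, and \eqref{eq:PP} is best possible}.

\begin{theo}\label{th:sharp}
Let $M\in\Qbar[X]$ be monic of degree $s\ge1$.

{\em(1)} Suppose that $M$ does not split over $\Q$, and let $c$ be an integer exceeding all $|\alpha_i|$. Then $f=\big(1-\sum_{m>c}x^m/M(m)\big)^{-1}$ is DA and of type $M$, and for every simple divisor $A$ of $M$,
$$
H_n\ge\tfrac12\rho(A)\,n\log^2n-O(n\log n).
$$

{\em(2)} Suppose that $M$ splits over $\Q$, and let $\varepsilon>0$. There is a DA series in $\Q[[x]]$ of type $M$ such that $\log D_n\ge(\kappa(M)-\varepsilon)\,n\log n$ for all large $n$.
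\end{theo}

Every non-split $M$ has a simple divisor $X-\alpha$. So the divisibility theorem of \cite{KR} holds for all DA series of type $M$ {\em if and only if} $M$ splits over $\Q$, and in that case $\kappa(M)$ is the best constant.

Three limitations should be stated. First, we do not decide Mahler's original question about $|f_n|$; Theorem~\ref{th:mahler} shows that the proposed route through denominators is closed. Second, for non-split $M$ the order $n\log^2n$ is always attained, but we prove the constant $\rho(M)/2$ optimal only when $M$ is a simple polynomial times a split one. The obstacle is that a large prime may divide several values $M(h)$, as in Cilleruelo's conjecture \cite{cill} on $\lcm(M(1),\dots,M(n))$. Third, the $P_k$ in our example for Theorem~\ref{th:sharp}(2) involve periodic functions. This is allowed in \cite{KR}, but the recurrence need not be the one that Mahler's procedure extracts from a differential equation.

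In Section~\ref{sec:upper} we expand $f_n$ over rooted trees and prove Theorem~\ref{th:upper} and Corollary~\ref{cor:v}. Sections~\ref{sec:mahler} and~\ref{sec:sharp} contain the proofs of Theorems~\ref{th:mahler} and~\ref{th:sharp}, and Section~\ref{sec:ex} gives examples. Throughout, $\theta=x\frac d{dx}$, and implied constants never depend on the place $v$. We use Chebyshev's estimates freely, as well as Mertens' theorem in the forms
$$
\sum_{p\le J,\ p\equiv u\ (\mathrm{mod}\ a)}\frac{\log p}p=\frac{\log J}{\varphi(a)}+O(1),\qquad\sum_{N\mathfrak p\le J}\frac{\log N\mathfrak p}{N\mathfrak p}=\log J+O(1).
$$
Here $\gcd(u,a)=1$, and $\mathfrak p$ runs over the prime ideals of degree one of a fixed number field.

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

\subsection{Expansion over trees}

A {\em labelled tree} is a finite rooted tree whose nodes $\nu$ carry positive integers $h_\nu$, each label being greater than the sum of the labels of its children. The number of nodes is then at most the root label. If some proper descendants of $\nu$ are pairwise incomparable, their labels add up to less than $h_\nu$.

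Tree expansions of this kind are classical for differential equations \cite{butcher}. The shift by $c$ below plays the role of \cite[Lemma~1]{KR}. Let $c$ and $D$ be as in Corollary~\ref{cor:v}.

\begin{lem}\label{lem:tree}
For $n>c$, the number $f_n$ is a linear combination, with algebraic integer coefficients, of the products $\prod_{\nu\in\T}\big(CD^{k_0}M(h_\nu+c)\big)^{-1}$, where $\T$ runs over the labelled trees with root label $n-c$.
\end{lem}

\begin{proof}
We use induction and consider one term of \eqref{eq:rec}. The factors $f_j$ with $j\le c$ have a product with denominator dividing $D^{k_0}$. Let $j_1,\dots,j_\ell$ be the other indices. Then $\sum_t(j_t-c)<n-c$. This is clear for $\ell\le1$, and for $\ell\ge2$ the sum is at most $n+\tau-2c$. So trees for $f_{j_1},\dots,f_{j_\ell}$ can be attached to a new root labelled $n-c$.
\end{proof}

The next lemma replaces the factorial ratios of \cite[Proposition~1]{KR}. Its case $j=m$ is familiar from the hook length formula for trees \cite[\S5.1.4, Exercise~20]{knuth}.

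\begin{lem}\label{lem:hook}
Let $j,m\ge1$. In a labelled tree with root label at most $n$, the number of nodes with label in $\{j,j+m,j+2m,\dots\}$ is at most $\lceil m/j\rceil\,n/m\le n/j+n/m$.
\end{lem}

\begin{proof}
Call these nodes marked, and put $\lambda=\lceil m/j\rceil$. We claim that the subtree of a node labelled $j+\ell m$ has at most $1+\lambda\ell$ marked nodes. Let its maximal marked proper descendants have labels $j+\ell_1m,\dots,j+\ell_km$, and put $\Delta=\ell-\sum\ell_i$. Then $\Delta m>(k-1)j$. If $k\ge1$, this gives $\lambda\Delta>k-1$, so $\lambda\Delta\ge k$; the last inequality is trivial for $k=0$. By induction the subtree has at most $1+k+\lambda\sum\ell_i\le1+\lambda\ell$ marked nodes, as claimed. Finally $1+\lambda\ell\le\lambda(j+\ell m)/m$, and we sum over the maximal marked nodes of the tree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:v}]
Enlarge $K$ to contain the roots of $M$. Let $\beta=\alpha_i-c$, $d=d(\beta)$, $L=L_i$, and let $F$ be the minimal polynomial of $\beta$ over $\mathbb Z$. For $\ell\ge1$ put
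$$
S_\ell=\{h\ge1:v(h-\beta)>\ell-1\}.
$$
This set lies in one class modulo $p^\ell$. If $h\in S_\ell$, then $\beta$ is $v$-integral, so $v(F(h))\ge v(h-\beta)$ and $p^\ell$ divides $F(h)\ne0$. Hence
\begin{equation}\label{eq:minS}
h\ge(p^\ell/L)^{1/d}\qquad(h\in S_\ell).
\end{equation}
Now $v^+(h-\beta)\le\#\{\ell:h\in S_\ell\}$. By Lemma~\ref{lem:hook}, every tree with root label at most $n$ satisfies
\begin{equation}\label{eq:oneroot}
\sum_\nu v^+(h_\nu-\beta)\le n\sum_{\ell\ge1}\big(L^{1/d}p^{-\ell/d}+p^{-\ell}\big).
\end{equation}
We sum over $i$ and apply Lemma~\ref{lem:tree}. The case $n\le c$ is trivial.
\end{proof}

\subsection{Large prime divisors of polynomial values}

We record three elementary facts. Let $A$ be a fixed polynomial over $K$ and $h\geq1$ an integer with $A(h)\ne0$. Taking norms gives
\begin{equation}\label{eq:liou}
v(A(h))=O(\log(2h)/\log p).
\end{equation}
Next, let $z$ be algebraic over $\Q_p$, let $I$ be a set of at most $J+1$ consecutive integers, and let $h_0\in I$ maximise $v(h-z)$. Then $v^+(h-z)\le v(h-h_0)$ for $h\in I$, so Legendre's formula gives
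\begin{equation}\label{eq:leg}
\sum_{h\in I\setminus\{h_0\}}v^+(h-z)\le\frac J{p-1}.
\end{equation}
Finally, for simple $A$ there is a constant $C_0$ such that, for positive integers $h\ne h'$,
\begin{equation}\label{eq:sep}
v(A(h))>0\ \text{ and }\ v(A(h'))>0\quad\Longrightarrow\quad\max(h,h')\ge p/C_0.
\end{equation}
Indeed, for a power of $X-\alpha$, the prime $p$ divides $h-h'$. For a power of $X^2+bX+b'$, it divides $h-h'$ or the numerator of $h+h'+b$. If $h+h'+b=0$, then $h$ is bounded, and so is $p$.

For simple $A$, let $j_v$ be the least positive integer with $v(A(j_v))>0$, if there is one, and put $e_v=v(A(j_v))$. For $\Gamma\ge0$ let $\V_\Gamma$ be the set of places with $p_v>\Gamma j_v$. The proof of the next lemma is the argument of Chebyshev and Nagell \cite{nagell}.

\begin{lem}\label{lem:cheb}
For simple $A$ and fixed $\Gamma\ge0$,
$$
\sum_{\substack{v\in\V_\Gamma\\ j_v\le J}}w_ve_v=\rho(A)J\log J+O(J),\qquad\sum_{\substack{v\in\V_\Gamma\\ j_v\le J}}\frac{w_ve_v}{j_v}=\tfrac12\rho(A)\log^2J+O(\log J).
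$$
\end{lem}

\begin{proof}
The second formula follows from the first by partial summation. Fix $C_1>\max(\Gamma,C_0,1)$. By \eqref{eq:liou}, the places with $p\le C_1J$ contribute $O(J)$ to the first sum. For the other places, \eqref{eq:sep} shows that at most one $h\le J$ has $v(A(h))>0$. So the first sum is $\sum_{p_v>C_1J}w_v\sum_{h\le J}v^+(A(h))+O(J)$. For large $J$ the roots of $A$ are integral at these places, and the double sum is additive over the roots. It therefore suffices to prove, for $\alpha$ of degree $d\ge2$ and $K=\Q(\alpha)$, that
\begin{equation}\label{eq:cheb}
\sum_{p_v>C_1J}w_v\sum_{h\le J}v^+(h-\alpha)=\Big(1-\frac1d\Big)J\log J+O(J).
\end{equation}

By the product formula, $\sum_vw_vv^+(h-\alpha)=\log h+O(1)$. So the sum over all places is $J\log J+O(J)$. Now let $p\le C_1J$. By \eqref{eq:liou} and \eqref{eq:leg}, the inner sum is at most $J/(p-1)+O(\log J/\log p)$. Discard the places above the primes dividing the leading coefficient or the discriminant of the minimal polynomial of $\alpha$; they contribute $O(J)$. At the remaining places $\alpha$ generates the residue field. The inner sum is thus $0$ unless $v$ has degree one. In that case it is at least $\fl{J/p}$, and $w_v=(\log p)/d$. By Mertens' theorem the places with $p\le C_1J$ contribute $\frac1dJ\log J+O(J)$, which proves \eqref{eq:cheb}.
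\end{proof}

\subsection{Proof of part (1)}

By Lemma~\ref{lem:tree},
$$
H_n\le O(n)+\sum_{i=1}^s\sum_vw_v\max_\T\sum_{\nu\in\T}v^+(h_\nu-\beta_i),\qquad\beta_i=\alpha_i-c,
$$
where $\T$ runs over the trees with root label at most $n$. Fix $\beta=\beta_i$ and keep the notation $d,L,S_\ell$. By \eqref{eq:minS}, only places with $p\le Ln^d$ contribute. If $d=1$, the right-hand side of \eqref{eq:oneroot} is $O(n/p)$, so this root contributes $O(n\log n)$.

Let $d\ge2$ and $A=X-\beta$, so that $j_v=\min S_1$. The nodes labelled $j_v$ are pairwise incomparable, so there are at most $n/j_v$ of them. By Lemma~\ref{lem:cheb} with $\Gamma=0$, they contribute at most $\frac12(1-\frac1d)n\log^2n+O(n\log n)$ in total. Every other element of $S_\ell$ is at least $\max\big(p,(p^\ell/L)^{1/d}\big)$. By Lemma~\ref{lem:hook}, the other nodes contribute at the place $v$ at most
$$
n\sum_{\ell\ge1}\Big(\min\big(p^{-1},L^{1/d}p^{-\ell/d}\big)+p^{-\ell}\Big)=O(n/p).
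$$
Summing over $p\le Ln^d$ with the weights $w_v$ gives $O(n\log n)$. \qed

\subsection{Proof of part (2)}

We begin with the divisibility. Put $b_i'=a_i(c-\alpha_i)$, a positive integer coprime to $a_i$. Then $M(h+c)$ is a constant multiple of $\prod_i(a_ih+b'_i)$. Let $m\ge(a_i+1)b_i'$ be a prime power. The $h\ge1$ with $m\mid a_ih+b_i'$, if there are any, form a progression $j,j+m,\dots$ with $j\ge(m-b_i')/a_i\ge m/(a_i+1)$. By Lemma~\ref{lem:hook}, at most $\fl{(a_i+1)n/m}$ nodes carry such a label. Each of the finitely many smaller prime powers concerns at most $n$ nodes and is absorbed in $\delta^{n+1}$. Lemma~\ref{lem:tree} and Legendre's formula now give the divisibility.

For the sharp constant, put $b_i=a(c-\alpha_i)>0$ and $B=\max b_i$. Then
$$
a^sM(h+c)=\prod_{i=1}^s(ah+b_i),\qquad\mu_u(t)=\#\{i:b_i\equiv tu\ (\mathrm{mod}\ a)\}.
$$

\begin{prop}\label{prop:kappa}
Let $m\equiv u\pmod a$ be large and coprime to $a$. Give a node labelled $h$ the weight $\#\{i:m\mid ah+b_i\}$. Then a labelled tree with root label at most $n$ has total weight at most $\lambda_un/m+O(n/m^2)$.
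\end{prop}

\begin{proof}
Assume $m>2B$, and call a node marked if its weight is positive. For a marked node, $ah+b_i=tm$ with $t=\fl{ah/m}+1$; we call $t$ its level. Note that $b_i\equiv tu\pmod a$ and $tm-B\le ah<tm$. Since $W_u$ is non-negative and superadditive, \eqref{eq:W} gives
\begin{equation}\label{eq:super}
W_u(t)\ge\mu_u(t)+\sum_{l=1}^kW_u(t_l)\qquad\text{if }\sum_lt_l\le t\text{ and all }t_l<t.
\end{equation}

Let $\nu$ be a marked node of level $t$ with $r$ marked proper descendants. We claim that its subtree has weight at most $W_u(t^*)$ for some $t^*\equiv t\pmod a$ with $t\le t^*\le t+aBr/m$.

Let $\nu'$ be a marked node of level $t$ in this subtree with the smallest label. A node of the subtree that is incomparable with $\nu'$ has a label $h$ with $ah<a(h_\nu-h_{\nu'})<B$, so it is not marked. The marked nodes on the path from $\nu'$ to $\nu$ have level $t$ and distinct labels. They involve distinct values $b_i$, so their total weight is at most $\mu_u(t)$. Let the maximal marked proper descendants of $\nu'$ have levels $t_1,\dots,t_k$. Each $t_l$ is less than $t$. Also $\sum_l(t_lm-B)<tm$, so $\sum_lt_l\le t+\fl{kB/m}$. With $t_l^*$ given by induction, put
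$$
t^*=t+a\fl{kB/m}+\sum_l(t_l^*-t_l).
$$
This lies in the required class and range, and $\sum_lt_l^*\le t^*$ and $t_l^*<t^*$. The claim follows from \eqref{eq:super}.

Let $\Omega$ be the total weight. We sum the claim over the maximal marked nodes, using $W_u(t^*)\le\lambda_ut^*/a$ and $t\le ah/(m-B)$. This gives $\Omega\le\lambda_un/(m-B)+\lambda_uB\,\Omega/m$, and the proposition follows for large $m$.
\end{proof}

By the divisibility already proved, any fixed finite set of primes contributes $O(n)$ to $\log D_n$. For the other primes we apply Lemma~\ref{lem:tree}, and Proposition~\ref{prop:kappa} to each prime power $m\le an+B$. Mertens' theorem gives $\log D_n\le\kappa(M)n\log n+O(n)$.

It remains to compare $\kappa(M)$ with the $\kappa_{a_i}$. By \eqref{eq:W}, $W_u(t)$ is the maximum of $\sum_\nu\mu_u(t_\nu)$ over binary trees with $t$ leaves, where $t_\nu$ is the number of leaves in the subtree of $\nu$. Hence $W_u\le\sum_iW_{u,i}$, where $W_{u,i}$ is defined like $W_u$ but counts the root $\alpha_i$ only. Equality holds if all roots are congruent modulo $\mathbb Z$.

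The root $\alpha_i$ counts at those $t$ that are congruent to $g=ra/a_i$ modulo $a$. Here $1\le r\le a_i$, and $r$ runs evenly through the residues coprime to $a_i$ as $u$ varies. Put $\lambda=\fl{a/g}+1=\fl{a_i/r}+1$. Label each node of a binary tree by $Et_\nu-1$, with $E$ a large integer. Lemma~\ref{lem:hook} with $j=Eg-1$ and $m=Ea$ gives $W_{u,i}(t)\le\lambda t/a$. Conversely, for $t\equiv g\pmod a$,
$$
W_{u,i}(t+a)\ge1+W_{u,i}(t)+W_{u,i}(a)\ge W_{u,i}(t)+\lambda .
$$
So $aW_{u,i}(t)/t\to\lambda$, and averaging over $u$ completes the proof. \qed

\section{Proof of Theorem \ref{th:mahler}}\label{sec:mahler}

\subsection{The recurrence}\label{ssec:type}

Let $y=\sum_{m\ge1}x^m/A(m)$ and $s=\deg A$. Since $\theta f/f=\theta y$, we have $A(\theta)(\theta f/f)=x/(1-x)^2$. Clearing denominators gives the algebraic differential equation
$$
(1-x)^2\big(f^s\cdot\theta A(\theta)f+G\big)=xf^{s+1}.
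$$
Here $G$ is a polynomial in $f,\theta f,\theta^2f,\dots$ in which every monomial has at least two differentiated factors. These factors have no constant term, so the coefficient of $x^n$ in $G$ involves only $f_j$ with $j<n$. As $f_0=1$, comparing coefficients gives \eqref{eq:rec} with $M=XA(X)$. By Theorem~\ref{th:upper},
\begin{equation}\label{eq:Hup}
H_n\le\tfrac12\rho(A)n\log^2n+O(n\log n).
\end{equation}

All $f_r$ are positive, and every conjugate of $f$ converges in the unit disc. The product formula and \eqref{eq:Hup} thus bound the numerators:
\begin{equation}\label{eq:num}
\sum_vw_vv^+(f_r)\le\eta_r+O(r)=O\big(r\log^2(r+2)\big).
\end{equation}

\subsection{Analysis at one place}

We expect $-v(f_n)$ to be about $e_vn/j_v$. To rule out cancellation we interpolate $f_n$, along progressions modulo $j_v$, by a $p$-adic analytic function. The number of its zeros is controlled by the numerator of one early coefficient.

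\begin{prop}\label{prop:local}
Let $\Gamma$ be a sufficiently large constant, let $v\in\V_\Gamma$, and write $j=j_v$, $e=e_v$. Then $-v(f_{qj})\ge eq$ for all $q\ge0$. For $0\le r<j$ we have $v(f_r)\ge0$, and for all integers $Q\geq0$,
$$
\sum_{q=0}^Q\Big(eq-\max\big(0,-v(f_{qj+r})\big)\Big)^+=O\big(Q\,v(f_r)\big),
$$
where $z^+=\max(z,0)$.
\end{prop}

\begin{proof}
Since $p>\Gamma$, we may assume that $v$ is unramified and that $A$ has $v$-integral coefficients. By \eqref{eq:liou}, $1\le e=O(1)$. Take $\Gamma>C_0$. If $m\ne j$ and $v(A(m))>0$, then $m\ge p/C_0$ by \eqref{eq:sep}. Together with \eqref{eq:liou}, this gives $v(A(m))\le C_2m/p$ for all $m\ne j$, with a constant $C_2$. Put
$$
g=\sum_ng_nx^n=\exp\big(y-x^j/A(j)\big).
$$
Expanding the exponential and using $v(k!)\le k/(p-1)$, we get, for large $\Gamma$,
$$
v(g_n)\ge-\Big(\frac{C_2}p+\frac1{p-1}\Big)n\ge-\frac n{2j}.
$$
Fix $r<j$ and put $\gamma_k=A(j)^kg_{kj+r}$. Then $v(\gamma_k)>k-(k+1)/2$. Since $v$ takes integer values, $v(\gamma_k)\ge k/2$. Also $\gamma_0=g_r=f_r$, so $v(f_r)\ge0$.

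From $f=\exp(x^j/A(j))\,g$ we obtain
\begin{equation}\label{eq:phi}
f_{qj+r}=\frac{\phi(q)}{q!\,A(j)^q},\qquad\phi(X)=\sum_{k\ge0}\gamma_kX(X-1)\cdots(X-k+1).
\end{equation}
If $r=0$, then $\gamma_0=1$ and $\phi(q)$ is a unit, which proves the first assertion.

In general put $m=v(f_r)$, which is finite. The series $\phi$ lies in $K_v[[X]]$. Its constant term has valuation $m$, and its coefficient of $X^i$ has valuation at least $i/2$. So the least valuation $m_0$ of a coefficient is at most $m$, and the last index $k$ at which it occurs is at most $2m$. By the $p$-adic Weierstra{\ss} preparation theorem (see \cite[Chapter~6]{robert}), there are $z_1,\dots,z_k$, integral over $\mathbb Z_p$, with
$$
v(\phi(q))=m_0+\sum_{i=1}^kv(q-z_i)\qquad(q\in\mathbb Z_p).
$$
By \eqref{eq:phi}, the $q$-th term of the sum to be estimated is at most $\min\big(eq,v(\phi(q))\big)$. It vanishes for $q=0$. For each $i$, set aside one integer $q\in[0,Q]$ maximising $v(q-z_i)$. These terms total at most $2m\cdot eQ$. By \eqref{eq:leg}, the remaining terms total at most $mQ+2mQ$.
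\end{proof}

\subsection{Summation over the places}

By the first assertion of Proposition~\ref{prop:local} and by Lemma~\ref{lem:cheb},
$$
H_n\ge\sum_{v\in\V_\Gamma,\ j_v\le n}w_ve_v\Big(\frac n{j_v}-1\Big)=\tfrac12\rho(A)n\log^2n+O(n\log n).
$$
With \eqref{eq:Hup}, this proves the formula for $H_n$.

Now let $J=R/\log R$. Applying Proposition~\ref{prop:local} with $Q=\fl{R/j_v}$ gives
$$
\sum_{n\le R}\eta_n\ge\sum_{v\in\V_\Gamma,\ j_v\le J}w_v\bigg(\sum_{n\le R}e_v\fl{\frac n{j_v}}-O\Big(\frac R{j_v}\sum_{r<j_v}v(f_r)\Big)\bigg).
$$
By Lemma~\ref{lem:cheb}, the main term is
$$
\tfrac14\rho(A)R^2\log^2J+O(R^2\log R)=\sum_{n\le R}H_n+O(R^2\log R\log\log R).
$$
In the error term we use $1/j_v\le1/(r+1)$ and sum over $v$ first. By \eqref{eq:num} it is
$$
O\Big(R\sum_{r<J}\log^2(r+2)\Big)=O(R^2\log R).
$$
As $H_n\ge\eta_n$, the second formula of the theorem follows. It implies that $H_n-\eta_n\le n(\log n)^{3/2}$ for all but $o(R)$ integers $n\in(R/2,R]$, which gives the last assertion. \qed

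\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Both parts use a geometric series to repeat a single large denominator.

\begin{lem}\label{lem:geom}
Let $\Gamma\ge1$ and $Y=\sum_{m\ge1}Y_mx^m\in K[[x]]$. Suppose that $-v(Y_m)\le\Gamma\log(2m)/\log p$ for all $m$, and that $-v(Y_j)\ge e\ge1$ for some $j\le\Gamma p$. Write $1/(1-Y)=\sum_nz_nx^n$. Then
$$
\max_{i\le n}\big(-v(z_i)\big)\ge e\,(n/j-\Gamma')\qquad(n\ge0),
$$
where $\Gamma'$ depends only on $\Gamma$.
\end{lem}

\begin{proof}
The maximum $\sigma$ of $-v(Y_m)/m$ exists and is at least $e/j$. If it is attained at $m$, then
$$
m/j\le\Gamma\log(2\Gamma pm/j)/\log p\le\Gamma\big(1+\log_2(2\Gamma\max(1,m/j))\big).
$$
Hence $m\le\Gamma'j$ for a suitable integer $\Gamma'$. Choose $\pi$ in an extension of $K_v$ with $v(\pi)=\sigma$. Then $Y(\pi x)$ has integral coefficients, and it reduces to a non-zero polynomial $\overline Y$ of degree at most $\Gamma'j$ without constant term. The series $1/(1-\overline Y)$ is not a polynomial, and its coefficients obey a linear recurrence of order at most $\Gamma'j$. So no $\Gamma'j$ consecutive coefficients vanish. There is therefore an $i$ with $n-\Gamma'j<i\le n$ and $-v(z_i)=\sigma i$.
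\end{proof}

\subsection{The non-split case}

We have $M(\theta)(1-1/f)=x^{c+1}/(1-x)$, that is,
$$
(1-x)\Big(f^{s-1}\big(M(\theta)-M(0)\big)f+M(0)(f^{s+1}-f^s)+G\Big)=x^{c+1}f^{s+1},
$$
with $G$ of the form described in \S\ref{ssec:type}. In the coefficient of $x^n$, the term $f_n$ appears with the factor $M(n)$. So $f$ is DA and of type $M$.

Let $A$ be a simple divisor of $M$. For large $\Gamma$ and $v\in\V_\Gamma$, we have $j_v>c$ and $v(M(j_v))\ge e_v\ge1$. By \eqref{eq:liou}, Lemma~\ref{lem:geom} applies to $Y=\sum_{m>c}x^m/M(m)$. Hence
$$
H_n\ge\sum_{v\in\V_\Gamma,\ j_v\le n}w_ve_v\Big(\frac n{j_v}-\Gamma'\Big),
$$
and Lemma~\ref{lem:cheb} concludes the proof of part (1). \qed

\subsection{The split case}

We build DA series that imitate the extremal trees in \eqref{eq:W}. They are supported on disjoint sets of residue classes, so that their sum is still of type $M$.

Let $b_i=a(c-\alpha_i)$, with the integer $c$ so large that $B=\max b_i<2\min b_i$. Let $\B$ be the set of these values, and $m_b$ the multiplicity of $b\in\B$. Fix a small $\varepsilon>0$. For each $u$ choose $t_u$ with $\mu_u(t_u)>0$ and $aW_u(t_u)/t_u>\lambda_u-\varepsilon$. This is possible because $\mu_u$ is periodic and not identically zero. Fix an integer $T\geq2$ that exceeds $a$, $B$ and all $t_u$, and let $Z>T$.

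\medskip\noindent{\em Step 1: residue classes.}
Let $u\in(\mathbb Z/a\mathbb Z)^\times$, $1\le t\le T$ and $b\in\B$, with $b\equiv tu\pmod a$. An integer $h\ge1$ is {\em of kind $(u,t,b)$} if
\begin{itemize}
\item $ah+b=tq$, where $q\equiv u\pmod a$ and $q$ has no prime factor $\le Z$, and
\item for every other $b'\in\B$, the number $ah+b'$ has a prime factor in $(T,Z]$.
\end{itemize}
No integer has two kinds: the second condition determines $b$, and then the first determines $t$ and $u$. Each kind is a union of classes modulo $\Lambda=T!\prod_{\ell\le Z}\ell$, where $\ell$ denotes a prime. The integers that have a kind have density at most $s\prod_{T<\ell\le Z}(1-1/\ell)$.

Call a prime $p>Z$ {\em good} if $tp-b+b'$ has a prime factor in $(T,Z]$ for all $t\le T$ and all $b\ne b'$ in $\B$. If $p\equiv u\pmod a$ is good and $b\equiv tu\pmod a$, then $(tp-b)/a$ is of kind $(u,t,b)$. Consider the reduced classes modulo $a\prod_{T<\ell\le Z}\ell$ that lie over a given $u$. Those whose primes are not good form a proportion at most $Ts^2\prod_{T<\ell\le Z}\big(1-1/(\ell-1)\big)$. We fix $Z$ so large that this proportion is below $\varepsilon$ and the density above is below $1/2$.

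\medskip\noindent{\em Step 2: the series.}
For each $u$ we define series $Y_{u,t}$ by induction on $t\le T$. Start with $S=1$ if $t=1$. Otherwise start with $S=Y_{u,t'}Y_{u,t-t'}$, where $t'$ attains the maximum in \eqref{eq:W}. Then, for each $b\in\B$ with $b\equiv tu\pmod a$, taken in decreasing order, replace $S$ by
\begin{equation}\label{eq:y}
y_{u,t,b}=\sum_{h\text{ of kind }(u,t,b)}\frac{x^h}{(ah+b)^{m_b}}\sum_{i<h}[x^i]S.
\end{equation}
Let $Y_{u,t}$ be the final $S$.

Let $y$ be the sum of all the $y_{u,t,b}$. For each $k\in\{1,\dots,\Lambda\}$ that has a kind, let $F_k$ be the part of $y$ supported on the class $k$ modulo $\Lambda$. Choose injectively, for each such $k$, an integer $k'\in\{1,\dots,\Lambda\}$ that has no kind. Put
$$
z_k=\frac{x^{k'}}{1-x^{2\Lambda-k}F_k},\qquad f=y+\sum_kz_k.
$$
The series $z_k$ is supported on the class $k'$. Hence each of $y_{u,t,b}$, $F_k$, $z_k$ is the part of $f$ supported on certain classes modulo $\Lambda$.

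DA series form a ring that is closed under inverting units and under $x\mapsto\zeta x$. It is therefore closed under extracting residue classes. It also contains every power series solution $g$ of $(a\theta+b)^mg=S$ with $S$ DA. So $f$ is DA.

For large $h$ of kind $(u,t,b)$, equation \eqref{eq:y} gives
$$
(ah+b)^{m_b}f_h=\big(a(h-\Lambda)+b\big)^{m_b}f_{h-\Lambda}+\sum_{h-\Lambda\le i<h}[x^i]S,
$$
where $S$ is a product of boundedly many parts of $f$. For large $h\equiv k'\pmod\Lambda$ we have $f_h=[x^{h-2\Lambda+k}]F_kz_k$. All other $f_h$ vanish. Multiplying by the missing factors of $\prod_i(ah+b_i)$ shows that $f$ is of type $M(X+c)$. Hence $x^cf$ is of type $M$.

\medskip\noindent{\em Step 3: the denominators.}
Fix $u$. Let $b_u$ be the least $b\in\B$ with $b\equiv t_uu\pmod a$, so that $Y_{u,t_u}=y_{u,t_u,b_u}$. Unfolding \eqref{eq:y} produces a fixed rooted tree whose nodes $\nu$ carry kinds $(u,t_\nu,b_\nu)$, with $\sum_\nu m_{b_\nu}=W_u(t_u)$. Moreover
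\begin{equation}\label{eq:unfold}
[x^h]Y_{u,t_u}=\sum\ \prod_\nu(ah_\nu+b_\nu)^{-m_{b_\nu}}.
\end{equation}
The sum is over all ways of making this tree a labelled tree with root label $h$ and with each $h_\nu$ of the prescribed kind.

Let $p\equiv u\pmod a$ be good, and take $h=(t_up-b_u)/a$. In every term of \eqref{eq:unfold} we have $ah_\nu+b_\nu<(T+1)p$. If $p$ divides this number, the kind of $h_\nu$ forces $ah_\nu+b_\nu=t_\nu p$. So every term has $p$-adic valuation greater than $-W_u(t_u)$, except possibly the one with $h_\nu=(t_\nu p-b_\nu)/a$ for all $\nu$.

This term does occur. Its labels have the right kinds because $p$ is good. To see that each label exceeds the sum of its children's labels, consider a node of kind $(u,t,b)$. There are three cases.
\begin{itemize}
\item It has one child, with the same $t$ and a larger $b$. The inequality is then clear.
\item It has at most one child, with a smaller $t$. We use $p>B$.
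\item It has at least two children, whose values of $t$ add up to at most $t$. We use $2\min b_i>B$.
\end{itemize}
Therefore $v_p([x^h]Y_{u,t_u})=-W_u(t_u)$.

Let $k\equiv h\pmod\Lambda$. By \eqref{eq:unfold}, Lemma~\ref{lem:geom} applies to $Y=x^{2\Lambda-k}F_k$ with $e=W_u(t_u)$, with some $j\le t_up/a+2\Lambda$, and with $\Gamma$ independent of $p$. For the series $x^cf$ it gives
$$
v_p(D_n)\ge\frac{aW_u(t_u)}{t_u}\cdot\frac np-O\Big(1+\frac n{p^2}\Big).
$$
We multiply by $\log p$ and sum over the good primes $p\le n$ in all classes $u$. By Mertens' theorem,
$$
\log D_n\ge(1-\varepsilon)(\kappa(M)-\varepsilon)\,n\log n-O(n).
$$
Since $\varepsilon$ is arbitrary, part (2) follows. \qed

\section{Examples}\label{sec:ex}

\subsection{One rational root}

If $M$ is linear and its root has denominator $a$, the best constant is $\kappa_a$. The first values compare with \eqref{eq:KR} as follows.
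$$
\begin{array}{c|cccccc}
a&1&2&3&4&5&6\\ \hline
\kappa_a&2&3&3&7/2&13/4&9/2\\
2a&2&4&6&8&10&12
\end{array}
$$
If all $s$ roots of $M$ are integers, then $\kappa(M)=2s$. So Theorem~\ref{th:sharp} shows that \eqref{eq:KR} is optimal in this case, and Theorem~\ref{th:upper} shows that it is optimal in no other.

\subsection{Two classes of roots}

For algebraic invariants $g_2,g_3$, the recurrence for the coefficients of Weierstra{\ss}' function in \cite[\S3.4]{KR} has $M=(X-3)(X+\frac12)$. Here $a=2$ and $\mu_1(t)=1$ for all $t$. Thus $W_1(t)=2t-1$ and $\kappa(M)=4$. This is smaller than $\kappa_1+\kappa_2=5$ and than the constant $6$ of \eqref{eq:KR}. An individual series can of course have smaller denominators than its type allows.

\subsection{A recurrence with non-split $M$}

For the sequence defined by $f_0=1$ and $(n^2+1)f_{n+1}=\sum_{k=0}^nf_kf_{n-k}$, the computations in \cite[\S3.9]{KR} suggested that $\log d_n/(n\log^2n)$ tends to a limit near $0.566$. Here $M=(X-1)^2+1$ and $\rho(M)=1$, so Theorem~\ref{th:upper} gives
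$$
\log d_n\le\tfrac12n\log^2n+O(n\log n).
$$
The limit, if it exists, is therefore at most $1/2$. We have no matching lower bound for this particular sequence. By Theorem~\ref{th:sharp}(1), the constant $1/2$ is attained by $\log D_n$ for another DA series in $\Q[[x]]$ of the same type.

\end{document}
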